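\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ti}{\tilde\imath}
\newcommand{\tj}{\tilde\jmath}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\begin{document}

\title[Extremal components]{Extremal components of tensor products of Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E10; Secondary 17B37, 17B67, 16G20}

\keywords{Demazure crystals, extremal subsets, tensor products, Kashiwara embedding, quiver Grassmannians.}

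\begin{abstract}
A tensor product of two Demazure crystals is known to be a direct sum of Demazure crystals exactly when it is extremal. We prove that this equivalence holds for each connected component separately, with any number of factors, over any symmetrizable Kac--Moody algebra. We also attach to each component one explicit element whose membership in the product decides whether the component is Demazure, and whose weight then identifies it. As an application, we determine in terms of Bruhat order exactly when the primary component is Demazure.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $\g$ be a symmetrizable Kac--Moody algebra with Weyl group $W$ and dominant weights $P^+$. Inside the crystal $\B(\lambda)$ of the simple module of highest weight $\lambda\in P^+$, Kashiwara \cite{Kas93} constructed for each $w\in W$ a finite subset $\B_w(\lambda)$, the \emph{Demazure crystal}, whose character is that of the corresponding Demazure module. It meets each $i$-string in nothing, in the top element alone, or in the entire string. Subsets with this property are called \emph{extremal}. In general they are far from being Demazure crystals; see \cite{Arm23} for their characters and \cite{AG25} for further conditions that single out the Demazure crystals among them.

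For tensor products the two notions are closer. By work of Lakshmibai, Littelmann and Magyar \cite{LLM02} and of Joseph \cite{Jos03}, every connected component of $\{b_\lambda\}\otimes\B_u(\mu)$ is a Demazure crystal. In finite type, Kouno \cite{Kou20} found the condition on $\lambda,\mu,w,u$ under which the same is true of $\B_w(\lambda)\otimes\B_u(\mu)$. Assaf, Dranowski and Gonz\'alez \cite[Thm.~1.2]{ADG} showed that Kouno's condition holds if and only if the product is extremal. Setia \cite{Set26} recently extended both theorems to symmetrizable $\g$, and to products $\B_w(\lambda)\otimes\B_u(\infty)$.

These criteria decide whether \emph{all} components are Demazure. When they fail, some components may still be Demazure, and the criteria do not say which. Their proofs pass through a condition on $\lambda,\mu,w,u$ alone, which cannot distinguish one component from another. For the \emph{primary} component, the one containing $b_\lambda\otimes b_\mu$, a sufficient condition is given in \cite[Thm.~9.2]{ADG}.

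In this paper, we settle the question for every component. Throughout, we fix $n\ge1$, weights $\lambda_1,\dots,\lambda_n\in P^+$ and elements $w_1,\dots,w_n\in W$, and we set
\begin{equation}\label{eq:T}
  T=\B_{w_1}(\lambda_1)\otimes\cdots\otimes\B_{w_n}(\lambda_n)\ \subseteq\ \B=\B(\lambda_1)\otimes\cdots\otimes\B(\lambda_n).
\end{equation}

\begin{theorem}\label{thm:main}
  A connected component of $T$ is a Demazure crystal if and only if it is an extremal subset of $\B$.
\end{theorem}

Taking $n=2$ and all components at once recovers the equivalence of \cite{ADG,Set26}, which our proof does not use. The theorem persists when the last factor is $\B_{w_n}(\infty)$ (Corollary~\ref{cor:infinity}). Our second result shows that only a few strings need to be examined, their number being bounded independently of the weights. Write $f_i^{\max}(b)$ for the bottom of the $i$-string through $b$.

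\begin{theorem}\label{thm:test}
  Let $X$ be a connected component of $T$, with highest weight element $c$ of weight $\nu$. The procedure of Definition~\ref{def:test} applies at most $\ell(w_1)+\cdots+\ell(w_n)$ operators $f_i^{\max}$ to $c$, and returns $v\in W$ together with an element $c^*\in\B$ of weight $v\nu$, such that:
  \begin{enumerate}
  \item $X\subseteq\B_v(\nu)$, where the component of $\B$ containing $c$ is identified with $\B(\nu)$;
  \item $X$ is a Demazure crystal if and only if $c^*\in T$, and then $X=\B_v(\nu)$.
  \end{enumerate}
\end{theorem}

The main step is a closure property that $T$ has whether or not it is extremal: if $T$ contains $f_{i_1}^{\max}\cdots f_{i_l}^{\max}(b)$, then it contains every nonzero $f_{i_1}^{m_1}\cdots f_{i_l}^{m_l}(b)$ (Theorem~\ref{thm:saturated}). We obtain it from a partial order on $\B(\mu)$, constructed from Saito's realization of crystals on quiver varieties \cite{Sai02}. The remaining arguments are combinatorial.

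As an application, Theorem~\ref{thm:primary} replaces the sufficient condition of \cite[Thm.~9.2]{ADG} with a necessary and sufficient one, for any number of factors and with no hypothesis on the weights.

%
\section{Demazure crystals}
%

Let $I$ be the finite index set of $\g$, and put $C_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Except in Corollary~\ref{cor:infinity}, a \emph{crystal} is a direct sum of crystals $\B(\lambda)$ with $\lambda\in P^+$, with the usual maps $\wt,\varepsilon_i,\varphi_i,e_i,f_i$ \cite{Kas91}. We write
\[
  e_i^{\max}(b)=e_i^{\varepsilon_i(b)}(b),\qquad f_i^{\max}(b)=f_i^{\varphi_i(b)}(b),
\]
and $\F_iY=\{f_i^m(y)\mid y\in Y,\ m\ge0\}\setminus\{0\}$. A subset $Y$ is \emph{closed} under an operator if the operator maps $Y$ into $Y\sqcup\{0\}$.

\begin{definition}[\cite{ADG}]
  A nonempty subset $Y$ of a crystal is \emph{extremal} if, for each $i\in I$ and each $i$-string $S$ with top element $t$, the set $S\cap Y$ is $\varnothing$, $\{t\}$ or $S$.
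\end{definition}

Extremal subsets are closed under every $e_i$, and their unions are extremal.

Let $\preceq$ be Bruhat order, and let $\floor{w}^\lambda$ be the shortest element of $wW_\lambda$, where $W_\lambda$ is the stabilizer of $\lambda$. The map $w\mapsto\floor{w}^\lambda$ preserves $\preceq$ \cite{BB05}. Let $b_{v\lambda}$ be the unique element of $\B(\lambda)$ of weight $v\lambda$. It satisfies $\varphi_i(b_{v\lambda})=\max(0,\langle\alpha_i^\vee,v\lambda\rangle)$. In particular, $f_i(b_{v\lambda})\ne0$ implies $s_iv\succ v$, and $s_iv\succ v$ implies $f_i^{\max}(b_{v\lambda})=b_{s_iv\lambda}$.

For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, the Demazure crystal and its element of weight $w\lambda$ are given by
\begin{equation}\label{eq:dem}
  \B_w(\lambda)=\F_{i_1}\cdots\F_{i_l}\{b_\lambda\},\qquad b_{w\lambda}=f_{i_1}^{\max}\cdots f_{i_l}^{\max}(b_\lambda).
\end{equation}
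Neither depends on the expression. We use the following standard facts \cite{Kas93}.
\begin{enumerate}
\item[(D1)] $\B_w(\lambda)$ is extremal.
\item[(D2)] $\F_i\B_w(\lambda)$ equals $\B_{s_iw}(\lambda)$ if $s_iw\succ w$, and equals $\B_w(\lambda)$ otherwise.
\item[(D3)] $b_{v\lambda}\in\B_w(\lambda)$ if and only if $\floor{v}^\lambda\preceq w$.
\end{enumerate}
If $Y$ is closed under $e_i$, then $b\in\F_iY$ if and only if $e_i^{\max}(b)\in Y$. Hence
\begin{equation}\label{eq:member}
  b\in\B_w(\lambda)\iff e_{i_l}^{\max}\cdots e_{i_1}^{\max}(b)=b_\lambda .
\end{equation}

Each component of a crystal is isomorphic to some $\B(\nu)$ in a unique way. We call a subset of the component a \emph{Demazure crystal} if it corresponds to some $\B_v(\nu)$. For components of $T$, Theorem~\ref{thm:equiv} shows that asking only for an abstract isomorphism, or only for equal characters, gives the same notion.

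%
\section{Coordinates on tensor products}
%
\label{sec:coordinates}

The tensor product of two crystals is a crystal \cite{Kas91}. Our convention is
\[
  f_i(x\otimes y)=\begin{cases} f_i(x)\otimes y&\text{if }\varphi_i(x)>\varepsilon_i(y),\\ x\otimes f_i(y)&\text{if }\varphi_i(x)\le\varepsilon_i(y).\end{cases}
\]
Since $\varphi_i(x\otimes y)\ge\varphi_i(y)$ for all $x$ and $y$, we have
\begin{equation}\label{eq:right}
  f_i^{\max}(x\otimes y)=x'\otimes f_i^{\max}(y)\quad\text{for some }x'\in\F_i\{x\}.
\end{equation}
For $b=b_1\otimes\cdots\otimes b_n$, iterating the rule gives
\begin{equation}\label{eq:nfold}
  \varepsilon_i(b)=\max_k\bigl(\varepsilon_i(b_k)-\langle\alpha_i^\vee,\wt(b_1)+\cdots+\wt(b_{k-1})\rangle\bigr),
\end{equation}
and $f_i$ acts on the factor $b_k$ for the largest $k$ attaining the maximum.

We use the Kashiwara embedding in the form given by Nakashima and Zelevinsky.

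\begin{theorem}[\cite{Kas93,NZ97,Nak99,Nak02}]\label{thm:embedding}
  Let $\lambda\in P^+$, and let $j_1,j_2,\dots$ be a sequence in $I$ containing each index infinitely often. There is an injection $b\mapsto(a_r(b))_{r\ge1}$ from $\B(\lambda)$ to finitely supported sequences of nonnegative integers, with $\wt(b)=\lambda-\sum_ra_r(b)\alpha_{j_r}$, such that the numbers $\sigma_r(b)=a_r(b)+\sum_{s>r}C_{j_rj_s}a_s(b)$ satisfy the following.
  \begin{enumerate}
  \item[(K1)] $\varepsilon_i(b)=\max\{\sigma_r(b)\mid j_r=i\}$.
  \item[(K2)] If $f_i(b)\ne0$, then $f_i$ adds $1$ to $a_r$ for the least $r$ attaining this maximum, and changes no other coordinate.
  \item[(K3)] If $w=s_{j_l}\cdots s_{j_1}$ is reduced, then $b\in\B_w(\lambda)$ if and only if $a_r(b)=0$ for all $r>l$.
  \end{enumerate}
\end{theorem}

The customary assumption $j_r\ne j_{r+1}$ is not needed, since the embeddings of \cite[Thm.~2.2.1]{Kas93} can be iterated in any order.

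For each factor of \eqref{eq:T}, fix such a sequence $j^k_1,j^k_2,\dots$ whose first $\ell(w_k)$ terms give a reduced expression for $w_k$ as in (K3). A \emph{position} is a pair $p=(k,r)$ with $1\le k\le n$ and $r\ge1$, and its \emph{color} is $i(p)=j^k_r$. Positions are totally ordered, starting from the rightmost factor:
\[
  (k,r)<(k',r')\iff k>k',\ \text{ or }\ k=k'\text{ and }r<r'.
\]
For $b=b_1\otimes\cdots\otimes b_n\in\B$ and $p=(k,r)$, put $a_p(b)=a_r(b_k)$ and
\begin{equation}\label{eq:sigma}
  \sigma_p(b)=a_p(b)+\sum_{q>p}C_{i(p)i(q)}\,a_q(b)-\langle\alpha_{i(p)}^\vee,\lambda_1+\cdots+\lambda_{k-1}\rangle .
\end{equation}
By \eqref{eq:nfold} and Theorem~\ref{thm:embedding}, $\varepsilon_i(b)$ is the maximum of $\sigma_p(b)$ over positions of color $i$. If $f_i(b)\ne0$, then $f_i$ adds $1$ to $a_p$ for the least such $p$ attaining the maximum. In this case we say that $f_i$ \emph{acts on $b$ at $p$}.

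Now fix a component $\C$ of $\B$, with highest weight element $c$. For $b\in\C$ we have $a_p(b)\ge a_p(c)$ for all $p$, and we set
\[
  \supp(b)=\{p\mid a_p(b)>a_p(c)\}.
\]
This is the finite set of positions at which the lowering operators act along any path from $c$ to $b$. Raising operators can only shrink it. Let $\C_{\le p}$ and $\C_{<p}$ consist of the $b\in\C$ whose support contains only positions $\le p$ and $<p$, respectively. Since $c$ is highest weight, $\sigma_p(c)\le0$ for all $p$. We call $p$ \emph{tight} if $\sigma_p(c)=0$.

\begin{lemma}\label{lem:tight}
  Let $p$ be a position of color $i$.
  \begin{enumerate}
  \item If $\C_{\le p}\ne\C_{<p}$, then $p$ is tight.
  \item If $p$ is tight, then $\C_{\le p}$ is closed under $f_i$, and $e_i^{\max}(\C_{\le p})\subseteq\C_{<p}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $b\in\C_{\le p}$, formula \eqref{eq:sigma} gives
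  \[
    \sigma_p(b)=\sigma_p(c)+a_p(b)-a_p(c),\qquad \sigma_q(b)=\sigma_q(c)\le0\quad\text{for }q>p.
  \]
  For (1), take a path of lowering operators from $c$ to an element of $\C_{\le p}\setminus\C_{<p}$. The first operator acting at $p$ is applied to some $b\in\C_{<p}$. Then $\sigma_p(c)=\sigma_p(b)=\varepsilon_i(b)\ge0$, so $p$ is tight.

  For (2), let $b\in\C_{\le p}$. We have $\sigma_p(b)\ge0\ge\sigma_q(b)$ for $q>p$, so $f_i$ cannot act on $b$ at any $q>p$. Moreover $b'=e_i^{\max}(b)$ lies in $\C_{\le p}$, and $a_p(b')-a_p(c)=\sigma_p(b')\le\varepsilon_i(b')=0$. Thus $b'\in\C_{<p}$.
\end{proof}

The next statement is a form of the decomposition theorem of \cite{LLM02,Jos03}. We include the short proof in our coordinates.

\begin{proposition}\label{prop:union}
  For every position $p$, the set $\C_{<p}$ is a union of Demazure crystals.
\end{proposition}

\begin{proof}
  The set $\{c\}$ is a Demazure crystal. It therefore suffices to show that each $b\ne c$ in $\C$ lies in a Demazure crystal contained in $\C_{\le q}$, where $q=\max\supp(b)$. We use induction on the size of $\supp(b)$. Let $i=i(q)$. By Lemma~\ref{lem:tight}, $q$ is tight and $e_i^{\max}(b)$ has support in $\supp(b)\setminus\{q\}$. So $e_i^{\max}(b)$ lies in a Demazure crystal $D\subseteq\C_{<q}$. Then $\F_iD$ contains $b$, is a Demazure crystal by (D2), and lies in $\C_{\le q}$ by Lemma~\ref{lem:tight}(2).
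\end{proof}

%
\section{An order on highest weight crystals}
%
\label{sec:order}

This section proves the following statement, which is all that we use from geometry.

\begin{theorem}\label{thm:order}
  For $\mu\in P^+$, there is a partial order $\sqsubseteq$ on $\B(\mu)$ such that, for all $i\in I$,
  \begin{enumerate}
  \item $b\sqsubseteq f_i(b)$ whenever $f_i(b)\ne0$;
  \item if $b\sqsubseteq b'$, then $e_i^{\max}(b)\sqsubseteq e_i^{\max}(b')$ and $f_i^{\max}(b)\sqsubseteq f_i^{\max}(b')$.
  \end{enumerate}
\end{theorem}

The order comes from inclusion of generic modules over a preprojective algebra. The connection between such inclusions and Demazure crystals goes back to Savage \cite{Sav06}.

Suppose first that $(C_{ij})$ is symmetric. Let $\Pi$ be the complex preprojective algebra of the graph on $I$ with $-C_{ij}$ edges between distinct $i$ and $j$, and let $S_i$ be the one-dimensional module at $i$. Let $Q$ be the injective hull of $\bigoplus_iS_i^{\oplus\langle\alpha_i^\vee,\mu\rangle}$ in the category of locally nilpotent $\Pi$-modules. The submodules of $Q$ with a given finite dimension vector form a projective variety, called a quiver Grassmannian. A fixed graded projection of $Q$ onto its socle gives each submodule a framing, and this identifies the quiver Grassmannians with Nakajima's Lagrangian quiver varieties \cite[\S4 and Appendix~A]{ST11}.

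Fix $i\in I$. For a finite dimensional submodule $M\subseteq Q$, define submodules $M^-\subseteq M\subseteq M^+$ that agree with $M$ at all vertices $j\ne i$ by
\[
  M^-_i=\sum_{h\colon j\to i}h(M_j),\qquad M^+_i=\{x\in Q_i\mid h(x)\in M_j\text{ for all }h\colon i\to j\},
\]
where $h$ runs over arrows of the doubled graph. Both operations preserve inclusions, and $(M^-)^+=M^+$. In this language, the construction of Nakajima \cite{Nkj98} and Saito \cite[\S\S4.2--4.4 and Thm.~4.6.4]{Sai02} reads as follows.

\begin{theorem}[\cite{Nkj98,Sai02}]\label{thm:saito}
  The irreducible components of the quiver Grassmannians of $Q$ can be indexed as $Z_b$, for $b\in\B(\mu)$, so that $\wt(b)=\mu-\sum_j\dim(M_j)\alpha_j$ for $M\in Z_b$ and the following hold for each $i$.
  \begin{enumerate}
  \item The set $Z_b^\circ=\{M\in Z_b\mid\dim M/M^-=\varepsilon_i(b)\}$ is open and dense in $Z_b$.
  \item If $\varepsilon_i(t)=0$, then the spaces $N^+/N$, for $N\in Z_t^\circ$, form a vector bundle of rank $\varphi_i(t)$. For $0\le k\le\varphi_i(t)$, the map $M\mapsto(M^-,M/M^-)$ identifies $Z^\circ_{f_i^k(t)}$ with the Grassmann bundle of $k$-planes in it.
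  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:order} for symmetric $\g$]
  Write $b\lhd b'$ if, for all nonempty open sets $U\subseteq Z_b$ and $U'\subseteq Z_{b'}$, there are $M\in U$ and $M'\in U'$ with $M\subseteq M'$. If $b\lhd b'$ and $b\ne b'$, then taking $U=Z_b\setminus Z_{b'}$ shows that the modules in $Z_b$ have strictly smaller dimension than those in $Z_{b'}$. So the reflexive and transitive closure $\sqsubseteq$ of $\lhd$ is a partial order. It suffices to prove (1) and (2) for $\lhd$.

  For (1), put $t=e_i^{\max}(b)$ and $k=\varepsilon_i(b)$. Let $U\subseteq Z_b^\circ$ and $U'\subseteq Z^\circ_{f_i(b)}$ be nonempty and open. Their images in the irreducible variety $Z_t^\circ$ are nonempty and open, so they share a point $N$. Over $N$, the sets $U$ and $U'$ cut out nonempty open subsets of the Grassmannians of $k$-planes and of $(k+1)$-planes in $N^+/N$. The variety of nested pairs of such planes is irreducible and maps onto both Grassmannians. Hence some nested pair lies over both open subsets, and it gives the required $M\subseteq M'$.

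  For (2), note that $M\mapsto M^-$ is a continuous surjection $Z_b^\circ\to Z^\circ_{e_i^{\max}(b)}$ for every $b$. When $b$ is the bottom of its $i$-string, this map is an isomorphism with inverse $N\mapsto N^+$. Since $M^+=(M^-)^+$, it follows that $M\mapsto M^+$ is a continuous surjection $Z_b^\circ\to Z^\circ_{f_i^{\max}(b)}$ for every $b$.

  Now let $b\lhd b'$, and take nonempty open sets $U\subseteq Z^\circ_{f_i^{\max}(b)}$ and $U'\subseteq Z^\circ_{f_i^{\max}(b')}$. Their preimages in $Z_b^\circ$ and $Z_{b'}^\circ$ are nonempty and open, so they contain modules $M$ and $M'$ with $M\subseteq M'$. Then $M^+\in U$, $(M')^+\in U'$ and $M^+\subseteq(M')^+$. Thus $f_i^{\max}(b)\lhd f_i^{\max}(b')$. The same argument with $M^-$ handles $e_i^{\max}$.
\end{proof}

The general case follows by folding, as in \cite{Kas96}. We check what is needed in coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:order} in general]
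  Choose positive integers $d_i$ with $d_iC_{ij}=d_jC_{ji}$, and form a graph with $d_i$ vertices lying over each $i\in I$, as follows. For each pair $i\ne j$, attach $-C_{ij}$ half-edges to every vertex over $i$ and $-C_{ji}$ half-edges to every vertex over $j$. The two collections have the same size, and we match them in any way. No edge joins two vertices over the same index, and the symmetric Cartan matrix $\tilde C$ of the graph satisfies
  \begin{equation}\label{eq:fold}
    \sum_{\tj\text{ over }j}\tilde C_{\ti\tj}=C_{ij}\qquad\text{for all }i,j\in I\text{ and all }\ti\text{ over }i.
  \end{equation}
  Choose a weight $\tilde\mu$ with $\langle\alpha_{\ti}^\vee,\tilde\mu\rangle=\langle\alpha_i^\vee,\mu\rangle$ for $\ti$ over $i$. Take coordinates on $\B(\mu)$ from a sequence $j_1,j_2,\dots$. Take coordinates on $\B(\tilde\mu)$ from the sequence in which each $j_r$ is replaced by a block listing the vertices over it.

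  Say that $\tilde b\in\B(\tilde\mu)$ \emph{lifts} $b\in\B(\mu)$ if, for each $r$, all its coordinates in the $r$th block equal $a_r(b)$. A lift is unique if it exists, and it determines $b$. By \eqref{eq:fold}, each function $\sigma$ in the $r$th block takes the value $\sigma_r(b)$ on $\tilde b$. By (K1) and the formula for the weight, $\varepsilon_{\ti}(\tilde b)=\varepsilon_i(b)$ and $\varphi_{\ti}(\tilde b)=\varphi_i(b)$ for $\ti$ over $i$.

  Distinct vertices over $i$ are not adjacent, so their operators commute and do not affect one another's functions $\sigma$, $\varepsilon$ and $\varphi$. By (K2), $\prod_{\ti}f_{\ti}(\tilde b)$ lifts $f_i(b)$ whenever $f_i(b)\ne0$, the product being over the vertices over $i$. Since $b_{\tilde\mu}$ lifts $b_\mu$, every element has a lift. It also follows that $\prod_{\ti}f_{\ti}^{\max}(\tilde b)$ lifts $f_i^{\max}(b)$, and that $\prod_{\ti}e_{\ti}^{\max}(\tilde b)$ lifts $e_i^{\max}(b)$. Pulling back the order on $\B(\tilde\mu)$ along $b\mapsto\tilde b$ therefore gives an order satisfying (1) and (2).
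\end{proof}

%
\section{Saturated subsets}
%

Unlike extremality, the following property of Demazure crystals passes to all of their tensor products.

\begin{definition}
  A subset $Y$ of a crystal is \emph{saturated} if, for every element $b$ of the crystal and all $i_1,\dots,i_l\in I$,
  \[
    f_{i_1}^{\max}\cdots f_{i_l}^{\max}(b)\in Y\quad\Longrightarrow\quad\F_{i_1}\cdots\F_{i_l}\{b\}\subseteq Y.
  \]
\end{definition}

Here $b$ is arbitrary, and need not be highest weight. Unions and intersections of saturated subsets are saturated.

\begin{proposition}\label{prop:saturated}
  Every Demazure crystal is saturated.
\end{proposition}

\begin{proof}
  It suffices to consider $\B_w(\mu)\subseteq\B(\mu)$, with the order of Theorem~\ref{thm:order}. By part (1) of that theorem, $b_\mu$ is the least element. Let $E$ be the composite of operators $e_i^{\max}$ appearing in \eqref{eq:member}. If $x\sqsubseteq y$ and $y\in\B_w(\mu)$, then $E(x)\sqsubseteq E(y)=b_\mu$, so $E(x)=b_\mu$ and $x\in\B_w(\mu)$. Thus $\B_w(\mu)$ is a lower order ideal.

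  If $x\sqsubseteq y$ and $f_i^m(x)\ne0$, then $f_i^m(x)\sqsubseteq f_i^{\max}(x)\sqsubseteq f_i^{\max}(y)$. By induction on $l$, every element of $\F_{i_1}\cdots\F_{i_l}\{b\}$ lies below $f_{i_1}^{\max}\cdots f_{i_l}^{\max}(b)$. Hence every lower order ideal is saturated.
\end{proof}

\begin{theorem}\label{thm:saturated}
  The tensor product $T$ is a saturated subset of $\B$.
\end{theorem}

\begin{proof}
  Let $T_k$ be the set of elements of $\B$ whose $k$th factor lies in $\B_{w_k}(\lambda_k)$. As $T=\bigcap_kT_k$, it suffices to show that each $T_k$ is saturated.

  Let $\C$ be a component of $\B$. By \eqref{eq:nfold}, its highest weight element has first factor $b_{\lambda_1}$. So (K3) gives $T_1\cap\C=\C_{<p}$ for $p=(1,\ell(w_1)+1)$. By Propositions~\ref{prop:union} and~\ref{prop:saturated}, $T_1$ is saturated.

  For $k>1$, write $T_k=\B'\otimes Y$, where $\B'=\B(\lambda_1)\otimes\cdots\otimes\B(\lambda_{k-1})$ and
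  \[
    Y=\B_{w_k}(\lambda_k)\otimes\B(\lambda_{k+1})\otimes\cdots\otimes\B(\lambda_n).
  \]
  The previous paragraph, applied to the factors $k,\dots,n$, shows that $Y$ is saturated. Suppose $f_{i_1}^{\max}\cdots f_{i_l}^{\max}(x\otimes y)\in\B'\otimes Y$. By \eqref{eq:right} we have $f_{i_1}^{\max}\cdots f_{i_l}^{\max}(y)\in Y$. Therefore
  \[
    \F_{i_1}\cdots\F_{i_l}\{x\otimes y\}\subseteq\B'\otimes\F_{i_1}\cdots\F_{i_l}\{y\}\subseteq\B'\otimes Y.\qedhere
  \]
\end{proof}

%
\section{Extremal components}
%
\label{sec:main}

Since $T$ is closed under every $e_i$, its connected components are the nonempty sets $X=T\cap\C$, where $\C$ is a component of $\B$. Fix such an $X$. It contains the highest weight element $c$ of $\C$. Put $\nu=\wt(c)$, and identify $\C$ with $\B(\nu)$. By Theorem~\ref{thm:saturated} and \eqref{eq:dem},
\begin{equation}\label{eq:lower}
  b_{u\nu}\in X\quad\Longrightarrow\quad\B_u(\nu)\subseteq X\qquad\text{for all }u\in W.
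\end{equation}
We now construct a bound for $X$ from the other side.

Let $L=\ell(w_1)+\cdots+\ell(w_n)$, and let $p_1<\cdots<p_L$ be the positions $(k,r)$ with $r\le\ell(w_k)$. Their colors are the letters of the concatenated reduced expressions for $w_1,\dots,w_n$, read from right to left. For $0\le m\le L$, put
\[
  X_m=\bigl\{b\in\C\mid\supp(b)\subseteq\{p_1,\dots,p_m\}\bigr\}.
\]
Then $X_0=\{c\}$, and $X_L=X$ by (K3), because $c\in T$.

\begin{definition}\label{def:test}
  Set $c_0=c$ and $v_0=\mathrm{id}$. For $m=1,\dots,L$, let $i=i(p_m)$. Call step $m$ \emph{active} if $f_i(c_{m-1})\ne0$ and $f_i$ acts on $c_{m-1}$ at $p_m$, and set
  \[
    (c_m,v_m)=\begin{cases}\bigl(f_i^{\max}(c_{m-1}),\,s_iv_{m-1}\bigr)&\text{if step $m$ is active},\\ (c_{m-1},\,v_{m-1})&\text{otherwise}.\end{cases}
  \]
  All operators are computed in $\B$. The output is $c^*=c_L$ and $v=v_L$.
\end{definition}

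By induction, $c_m=b_{v_m\nu}$ for all $m$, and $v_m\succ v_{m-1}$ at each active step.

\begin{proposition}\label{prop:upper}
  We have $X\subseteq\B_v(\nu)$.
\end{proposition}

\begin{proof}
  Put $D_m=\B_{v_m}(\nu)$, so that $X_0=D_0=\{c\}$. We show by induction that
  \[
    X_m\subseteq D_m\subseteq\C_{\le p_m}\qquad\text{for }1\le m\le L.
  \]
  Write $p=p_m$ and $i=i(p)$. We may assume $X_{m-1}\subseteq D_{m-1}\subseteq\C_{<p}$. Note that $X_m\cap\C_{<p}=X_{m-1}$. If $p$ is tight, then Lemma~\ref{lem:tight}(2) gives $e_i^{\max}(X_m)\subseteq X_{m-1}$, and so
  \begin{equation}\label{eq:step}
    X_m\subseteq\F_iX_{m-1}\subseteq\F_iD_{m-1}\subseteq\C_{\le p}.
  \end{equation}

  Suppose step $m$ is active. Then $f_i(c_{m-1})\in\C_{\le p}\setminus\C_{<p}$, so $p$ is tight by Lemma~\ref{lem:tight}(1). Since $D_m=\F_iD_{m-1}$ by (D2), the claim follows from \eqref{eq:step}.

  Suppose step $m$ is not active. Then $D_m=D_{m-1}$, and it suffices to prove $X_m\subseteq\C_{<p}$, since this gives $X_m=X_{m-1}$. If $p$ is not tight, this holds by Lemma~\ref{lem:tight}(1). So let $p$ be tight. By \eqref{eq:step}, $f_i(c_{m-1})$ is zero or lies in $\C_{\le p}$. As the step is not active, it is zero or lies in $\C_{<p}$. By Propositions~\ref{prop:union} and~\ref{prop:saturated}, the set $\C_{<p}$ is extremal and saturated. Being extremal, it contains $f_i^{\max}(c_{m-1})$. Being saturated, it then contains $\F_iD_{m-1}$, by \eqref{eq:dem} applied to $v_{m-1}$. Now \eqref{eq:step} gives $X_m\subseteq\C_{<p}$.
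\end{proof}

\begin{theorem}\label{thm:equiv}
  For a connected component $X$ of $T$, the following are equivalent.
  \begin{enumerate}
  \item $X$ is a Demazure crystal.
  \item $X$ is extremal.
  \item For all $u\in W$ and $i\in I$, if $b_{u\nu}\in X$ and $f_i(b_{u\nu})\in X$, then $b_{s_iu\nu}\in X$.
  \item $c^*\in T$.
  \item $X=\B_v(\nu)$.
  \item The character of $X$ is the character of a Demazure crystal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By (D1), (1) implies (2). In (3), the set $X$ contains two elements of an $i$-string whose bottom is $b_{s_iu\nu}$, so (2) implies (3).

  Assume (3). We show that $c_m\in X$ for all $m$, which is true for $m=0$. Suppose $c_{m-1}\in X$ and step $m$ is active, with $i=i(p_m)$. Then $f_i(c_{m-1})$ differs from $c_{m-1}$ only at the position $p_m$, so it lies in $X_L=X$. By (3) with $u=v_{m-1}$, we get $c_m\in X$. This proves (4).

  If (4) holds, then $\B_v(\nu)\subseteq X$ by \eqref{eq:lower}, and Proposition~\ref{prop:upper} gives (5). Clearly (5) implies (6).

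  Finally, suppose $X$ has the character of $\B_u(\nu')$. Comparing highest weights gives $\nu'=\nu$. Then $X$ has an element of weight $u\nu$, which must be $b_{u\nu}$. By \eqref{eq:lower}, $\B_u(\nu)\subseteq X$. These finite sets have the same size, so (1) holds.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:test} follow from Theorem~\ref{thm:equiv} and Proposition~\ref{prop:upper}.

For example, take $\g=A_2$, $\rho=\omega_1+\omega_2$ and $T=\B_{s_1s_2}(\rho)\otimes\B_{s_1s_2}(\rho)$. The four steps have colors $2,1,2,1$. Writing $b=b_\rho$, the four components give
\[
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{l|c|l|l}
    c&\text{active steps}&c^*&X\\ \hline
    b\otimes b&3,4&f_1^2f_2b\otimes f_1^2f_2b&\B_{s_1s_2}(2\rho)\\
    b\otimes f_2b&4&f_1b\otimes f_1^2f_2b&\B_{s_1}(3\omega_1)\\
    b\otimes f_1b&3,4&f_1^2f_2b\otimes b_{-\rho}&\text{not extremal}\\
    b\otimes f_1f_2b&2,3,4&f_1f_2b\otimes b_{-\rho}&\text{not extremal}
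  \end{array}
\]
in agreement with the description of this product in \cite[\S9]{ADG}.

For two factors, the obstruction found in \cite{ADG} can now be applied to one component at a time. There, $x\otimes y\in\B_w(\lambda)\otimes\B_u(\mu)$ is called a \emph{broken $i$-hinge} if $\varepsilon_i(x)>0$, $\varphi_i(x)=\varepsilon_i(y)=0$ and $f_i(y)\notin\B_u(\mu)\sqcup\{0\}$.

\begin{corollary}
  A connected component $X$ of $\B_w(\lambda)\otimes\B_u(\mu)$ is a Demazure crystal if and only if it contains no broken $i$-hinge for any $i$.
\end{corollary}

\begin{proof}
  We use Theorem~\ref{thm:main} and argue as in \cite[\S7]{ADG}. The set $X$ fails to be extremal exactly when, for some $i$, it contains an element $b=x\otimes y$ with $\varepsilon_i(b)>0$ and $f_i(b)\notin X\sqcup\{0\}$. A broken hinge is such an element.

  Conversely, let $b$ be such an element. If $f_i$ acted on $x$, then $\varepsilon_i(x)=\varepsilon_i(b)>0$, and (D1) would give $f_i(b)\in X$. So $f_i$ acts on $y$, and $f_i(y)\notin\B_u(\mu)\sqcup\{0\}$. By (D1), $\varepsilon_i(y)=0$. Hence $\varphi_i(x)=0$ and $\varepsilon_i(x)=\varepsilon_i(b)>0$.
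\end{proof}

When the highest weight element is in general position, the test has a closed form.

\begin{corollary}\label{cor:generic}
  Let $w=s_{j_l}\cdots s_{j_1}$ be reduced, and let $y\in\B_u(\mu)$ satisfy $\varepsilon_i(y)<\langle\alpha_i^\vee,\lambda\rangle$ for all $i$. The component of $b_\lambda\otimes y$ in $\B_w(\lambda)\otimes\B_u(\mu)$ is a Demazure crystal if and only if
  \[
    f_{j_l}^{\max}\cdots f_{j_1}^{\max}(y)\in\B_u(\mu).
  \]
  In that case it is $\B_w(\lambda+\wt(y))$.
\end{corollary}

\begin{proof}
  The element $c=b_\lambda\otimes y$ is highest weight, and its weight $\nu$ has $\langle\alpha_i^\vee,\nu\rangle>0$ for all $i$. By \eqref{eq:sigma} and (K1), every position $(1,r)$ is tight and no position $(2,r)$ is. By Lemma~\ref{lem:tight}, $\C_{<(1,1)}=\{c\}$, so no step in the second factor is active. The same lemma gives $\C_{\le(1,r)}=\B_{u_r}(\nu)$ for $1\le r\le l$, where $u_r=s_{j_r}\cdots s_{j_1}$.

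  Since $W_\nu$ is trivial, $f_{j_r}(b_{u_{r-1}\nu})$ is nonzero, and by (D1) and (D3) it lies in $\B_{u_r}(\nu)\setminus\B_{u_{r-1}}(\nu)$. By induction on $r$, every step in the first factor is active. Thus $v=w$, and \eqref{eq:right} gives $c^*=x\otimes f_{j_l}^{\max}\cdots f_{j_1}^{\max}(y)$ with $x\in\B_w(\lambda)$. Now apply Theorem~\ref{thm:equiv}.
\end{proof}

We end the section with the limiting case considered in \cite{Jos03,Set26}. Define $\B_w(\infty)\subseteq\B(\infty)$ by the first formula in \eqref{eq:dem}. If the last factor of $\B$ is replaced by $\B(\infty)$, its components become copies of $\B(\infty)$ with shifted weights. The Demazure crystals are then the sets $\F_{i_1}\cdots\F_{i_l}\{c\}$, with $c$ highest weight and $s_{i_1}\cdots s_{i_l}$ reduced.

\begin{corollary}\label{cor:infinity}
  Theorem~\ref{thm:main} remains true when the last factors of $T$ and $\B$ are replaced by $\B_{w_n}(\infty)$ and $\B(\infty)$.
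\end{corollary}

\begin{proof}
  Choose $\rho$ with $\langle\alpha_i^\vee,\rho\rangle=1$ for all $i$. By \cite{Kas91,Kas93}, we may regard $\B(N\rho)$ as a subset of $\B(\infty)$, compatibly with all $e_i$, so that $\B_{w_n}(N\rho)=\B_{w_n}(\infty)\cap\B(N\rho)$. Each element of $\B(\infty)$ lies in $\B(N\rho)$ for all large $N$.

  Let $\B^N\subseteq\B$ be the product with last factor $\B(N\rho)$. This inclusion commutes with all $e_i$, so the strings of $\B^N$ are initial segments of strings of $\B$. Any finite path lies in some $\B^N$. Hence a component $X$ of $T$ has a unique highest weight element $c$, and for large $N$ the set $X\cap\B^N$ is the component of $c$ in $T\cap\B^N$. Moreover, $X$ is extremal if and only if $X\cap\B^N$ is extremal in $\B^N$ for all large $N$.

  If $X$ is extremal, Theorem~\ref{thm:equiv} gives, for each large $N$, a reduced word of length at most $L$ with $X\cap\B^N=\F_{i_1}\cdots\F_{i_l}\{c\}\cap\B^N$. Some word occurs for infinitely many $N$, and for this word $X=\F_{i_1}\cdots\F_{i_l}\{c\}$. Conversely, if $X$ has this form, then $X\cap\B^N$ is a Demazure crystal in $\B^N$ for all large $N$, so $X$ is extremal.
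\end{proof}

%
\section{Application to primary components}
%

The \emph{primary component} of $T$ is the one containing $c=b_{\lambda_1}\otimes\cdots\otimes b_{\lambda_n}$. Its highest weight is $\nu=\lambda_1+\cdots+\lambda_n$. For this component, Definition~\ref{def:test} can be carried out inside $W$.

Let $J_k=\{i\in I\mid\langle\alpha_i^\vee,\lambda_l\rangle=0\text{ for all }l<k\}$, and let $W_k$ be the subgroup generated by the $s_i$ with $i\in J_k$. Thus $W=W_1\supseteq W_2\supseteq\cdots$, and $W_k$ fixes $\lambda_1,\dots,\lambda_{k-1}$. For $w\in W$, the set $\{u\in W_k\mid u\preceq w\}$ has a greatest element $\pi_k(w)$ \cite{BFL99}. It is computed recursively: if $s_iw\succ w$, then $\pi_k(s_iw)=\pi_k(w)$ for $i\notin J_k$, while $\pi_k(s_iw)$ is the larger of $\pi_k(w)$ and $s_i\pi_k(w)$ for $i\in J_k$. Put
\[
  z_k=\floor{\pi_k(w_k)}^{\lambda_k}\in W_k .
\]

\begin{theorem}\label{thm:primary}
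  The primary component of $T$ is a Demazure crystal if and only if
  \[
    \floor{z_1z_2\cdots z_k}^{\lambda_k}\preceq w_k\qquad\text{for all }1\le k\le n.
  \]
  In that case it is $\B_{z_1z_2\cdots z_n}(\lambda_1+\cdots+\lambda_n)$.
\end{theorem}

\begin{proof}
  For $x\in W$, the weight $x\nu$ occurs once in $\B$, so $b_{x\nu}=b_{x\lambda_1}\otimes\cdots\otimes b_{x\lambda_n}$. For fixed $i$, the numbers $\langle\alpha_i^\vee,x\lambda_l\rangle$ are all nonnegative or all nonpositive. So $f_i(b_{x\nu})\ne0$ if and only if one of them is positive, and then $f_i$ acts on the first factor for which it is positive.

  We claim that the steps in the factors $n,n-1,\dots,k$ produce the element $z_k\cdots z_n$ of $W$. By descending induction on $k$, assume that the steps in the $k$th factor start from $z'=z_{k+1}\cdots z_n$, which fixes $\lambda_1,\dots,\lambda_k$. Write $\lambda=\lambda_k$, $j_r=j_r^k$, $u_r=s_{j_r}\cdots s_{j_1}$ and $y_r=\floor{\pi_k(u_r)}^\lambda\in W_k$. We show by induction on $r$ that the step at $(k,r)$ produces $y_rz'$.

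  Let $i=j_r$. By the recursion for $\pi_k$, we have $y_r=s_iy_{r-1}\succ y_{r-1}$ if
  \begin{equation}\label{eq:up}
    i\in J_k\quad\text{and}\quad\langle\alpha_i^\vee,y_{r-1}\lambda\rangle>0,
  \end{equation}
  and $y_r=y_{r-1}$ otherwise. So we must show that the step is active exactly when \eqref{eq:up} holds. For $x=y_{r-1}z'$, we have $x\lambda_l=\lambda_l$ for $l<k$ and $x\lambda_k=y_{r-1}\lambda$. By the first paragraph, \eqref{eq:up} says precisely that $f_i(b_{x\nu})\ne0$ and that $f_i$ acts on the $k$th factor. In particular, the step is not active if \eqref{eq:up} fails.

  Suppose \eqref{eq:up} holds. The $k$th factor $b_{y_{r-1}\lambda}$ lies in $\B_{u_{r-1}}(\lambda)$ by (D3), so $f_i(b_{y_{r-1}\lambda})\in\B_{u_r}(\lambda)$. If this element were in $\B_{u_{r-1}}(\lambda)$, then (D1) and (D3) would give $y_r\preceq u_{r-1}$. Since $y_r\in W_k$, we would get $y_r\preceq\pi_k(u_{r-1})$, and so $y_r\preceq y_{r-1}$, a contradiction. By (K3), $f_i$ acts at $(k,r)$, and the step is active. This proves the claim.

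  Thus $v=z_1\cdots z_n$, and the $k$th factor of $c^*$ is $b_{v\lambda_k}=b_{z_1\cdots z_k\lambda_k}$. The result follows from (D3) and Theorem~\ref{thm:equiv}.
\end{proof}

Consider $\B_w(\lambda)\otimes\B_u(\mu)$ with $W_\lambda\subseteq W_\mu$. Then $z_2=\mathrm{id}$, and the criterion reads $\floor{w}^\mu\preceq u$. This contains \cite[Thm.~9.2]{ADG}, which assumes $w\preceq u$, and gives its exact converse.

Without the hypothesis on stabilizers, even $w=u$ is not enough. For $\g=A_2$ and $\B_{s_2s_1}(\omega_1)\otimes\B_{s_2s_1}(\omega_2)$, we have $z_1=s_2s_1$ and $z_2=s_2$. Since $\floor{z_1z_2}^{\omega_2}=s_1s_2\not\preceq s_2s_1$, the primary component is not Demazure.

%
\section{Concluding remarks}
%

The factors in Theorem~\ref{thm:main} cannot be replaced by arbitrary extremal subsets, as the example in \cite[\S8]{ADG} shows. Nor should a simple positive description be expected for all the components that are not extremal: Hodges \cite{Hod26} has shown that a product of two key polynomials need not be a nonnegative sum of Demazure atoms. For such a component, our results give only the bounds
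\[
  \bigcup_{u\,:\,b_{u\nu}\in X}\B_u(\nu)\ \subsetneq\ X\ \subsetneq\ \B_v(\nu).
\]
We do not know whether $\B_v(\nu)$ is always the smallest Demazure crystal containing $X$.

Quiver varieties enter our argument only through Proposition~\ref{prop:saturated}, whose statement involves nothing but crystal operators. It would be interesting to have a proof of that proposition in the path model.

\begin{thebibliography}{99}

\bibitem{Arm23}
S.~Armon, \emph{Extremal subsets and atom-positivity}, arXiv:2310.14584.

\bibitem{ADG}
S.~Assaf, A.~Dranowski and N.~Gonz\'alez, \emph{Extremal tensor products of Demazure crystals}, arXiv:2210.10236.

\bibitem{AG25}
S.~Assaf and N.~Gonz\'alez, \emph{A local characterization of unions of Demazure crystals}, arXiv:2512.19814.

\bibitem{BFL99}
S.~Billey, C.~K.~Fan and J.~Losonczy, \emph{The parabolic map}, J. Algebra \textbf{214} (1999).

\bibitem{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

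\bibitem{Hod26}
R.~Hodges, \emph{Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations}, arXiv:2609.28169.

\bibitem{Jos03}
A.~Joseph, \emph{A decomposition theorem for Demazure crystals}, J. Algebra \textbf{265} (2003).

\bibitem{Kas91}
M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991).

\bibitem{Kas93}
M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).

\bibitem{Kas96}
M.~Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996).

\bibitem{Kou20}
T.~Kouno, \emph{Decomposition of tensor products of Demazure crystals}, J. Algebra \textbf{546} (2020).

\bibitem{LLM02}
V.~Lakshmibai, P.~Littelmann and P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. \textbf{130} (2002).

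\bibitem{Nkj98}
H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998).

\bibitem{Nak99}
T.~Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra \textbf{219} (1999).

\bibitem{Nak02}
T.~Nakashima, \emph{Polytopes for crystallized Demazure modules and extremal vectors}, Comm. Algebra \textbf{30} (2002).

\bibitem{NZ97}
T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. \textbf{131} (1997).

\bibitem{Sai02}
Y.~Saito, \emph{Crystal bases and quiver varieties}, Math. Ann. \textbf{324} (2002); arXiv:math/0111232.

\bibitem{Sav06}
A.~Savage, \emph{Quiver varieties and Demazure modules}, Math. Ann. \textbf{335} (2006).

\bibitem{ST11}
A.~Savage and P.~Tingley, \emph{Quiver grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. \textbf{251} (2011); corrected version, arXiv:0909.3746.

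\bibitem{Set26}
D.~Setia, \emph{Tensor decomposition of Demazure crystals for symmetrizable Kac--Moody Lie algebras}, arXiv:2601.18484.

\end{thebibliography}

\end{document}
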